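\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title[Subcompactness and $G_\delta$ subspaces]{Subcompactness is not inherited by $G_\delta$ subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

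\begin{document}

\begin{abstract}
A regular space is \emph{subcompact} if it has a base in which every regular filter base has non-empty intersection. This completeness property was introduced by de Groot in 1963. It passes to open subspaces and to products, and it is an old problem whether it also passes to $G_\delta$ subspaces.

We show in ZFC that it does not, and we determine which spaces occur as $G_\delta$ subspaces of subcompact spaces. Our results are the following.
\begin{enumerate}[(1)]
\item There is a first countable, 0-dimensional, subcompact space with a closed $G_\delta$ subspace that is not subcompact.
\item There is a 0-dimensional subcompact space that ceases to be subcompact when a countable set of isolated points is removed.
\item A regular space is a $G_\delta$ subspace (equivalently: a retract, or a perfect image) of a subcompact space iff it is domain representable iff its product with some Cantor cube is subcompact.
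\end{enumerate}
The subspaces in (1) and (2) are nowhere dense. We do not know whether a dense $G_\delta$ subspace of a subcompact space must be subcompact.
\end{abstract}

\maketitle

\section{Introduction}

De Groot \cite{dG} defined \emph{subcompactness} in order to have a single notion of completeness behind the Baire category theorem for complete metric spaces and for locally compact spaces. A filter base $\mc F$ of open sets is called \emph{regular} if for any $U,V\in\mc F$ there is $W\in\mc F$ with $\overline W\subset U\cap V$. A regular space is \emph{subcompact} if it has a base $\mc B$ of non-empty open sets such that $\bigcap\mc F\ne\emptyset$ for every regular filter base $\mc F\subset\mc B$. Such a $\mc B$ is a \emph{subcompact base}.

It is shown in \cite{dG} that subcompact spaces are Baire, and that a metrizable space is subcompact iff it is completely metrizable. Moreover, open subspaces and arbitrary products of subcompact spaces are subcompact. Complete metrizability passes to $G_\delta$ subspaces, so one is led to ask:

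\smallskip
\emph{Is every $G_\delta$ subspace of a subcompact space subcompact?}
\smallskip

This problem goes back to \cite{dG}; for discussions of it see \cite{BL09,FTY,FY15,vMT}. The answer is affirmative in several classes of spaces. For metrizable spaces this follows from de Groot's characterization. Fleissner, Tkachuk and Yengulalp \cite{FTY} proved that scattered spaces are hereditarily subcompact. Much of the other work concerns $G_\delta$ subspaces of \emph{compact} spaces, a special case that we do not treat. For instance, van Mill and Tkachuk \cite{vMT} proved that such a subspace is subcompact if it has a dense $\sigma$-compact subset, or if the compact space is dyadic.

We answer the general question in the negative. In Section \ref{sc:example} we obtain a counterexample that is first countable, and in fact has a point-countable base.

\begin{theorem}\label{tm:first}
There is a 0-dimensional subcompact space $X$ of cardinality $\cont$ with a point-countable base, such that some closed $G_\delta$ subspace of $X$ is not subcompact. This subspace is also a retract of $X$.
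\end{theorem}

Removing finitely many points leaves an open subspace, and so preserves subcompactness. Thus the set removed in the next result, which is proved in Section \ref{sc:countable}, is as small as it can be.

\begin{theorem}\label{tm:countable}
There is a 0-dimensional subcompact space $X$ with a countable dense set $A$ of isolated points such that $X\setminus A$ is not subcompact.
\end{theorem}

To describe all $G_\delta$ subspaces of subcompact spaces we need a weaker property. A space is \emph{domain representable} if it is homeomorphic to the space of maximal elements of a continuous directed complete poset, taken with the relative Scott topology. We only use the following description of these spaces.

\begin{definition}\label{df:triple}
Let $Y$ be a space, let $\tup{Q,\le}$ be a poset, and let $B$ assign a non-empty open set $B(p)\subset Y$ to each $p\in Q$. For $y\in Y$ put $Q_y=\{p\in Q:y\in B(p)\}$. We call $\tup{Q,\le,B}$ a \emph{complete triple} for $Y$ if
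\begin{enumerate}[(t1)]
\item $p\le q$ implies $B(q)\subset B(p)$,
\item for each $y\in Y$ the set $Q_y$ is directed, and $\{B(p):p\in Q_y\}$ is a neighborhood base at $y$,
\item $\bigcap\{B(p):p\in D\}\ne\emptyset$ for each directed $D\subset Q$.
\end{enumerate}
\end{definition}

Fleissner and Yengulalp \cite{FY13} proved that \emph{a $T_1$ space is domain representable iff it has a complete triple}. (They use a transitive relation $\ll$ that need not be reflexive; see also \cite{BK}. This makes no difference: a set directed by the reflexive closure of $\ll$ either has a largest element or is directed by $\ll$.)

Subcompact spaces are domain representable, and the latter class is known to be closed under the operations in question. Bennett and Lutzer \cite{BL06} proved that \emph{$G_\delta$ subspaces of domain representable spaces are domain representable}, and \"Onal and Vural \cite{OV} proved that \emph{retracts of domain representable spaces are domain representable}. The two classes were separated by Fleissner and Yengulalp \cite{FY15}, who extended a space of Debs \cite{De} to a domain representable space that is not subcompact. Their paper is the earlier work closest to ours.

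The reason for the difference is that $B(q)\subset B(p)$ need not imply $p\le q$, so a filter base of sets $B(p)$ need not come from a directed set. \emph{Can we enlarge the space so that the unwanted inclusions disappear?} The quickest way to do so is to add a compact factor.

\begin{theorem}\label{tm:product}
If $\tup{Q,\le,B}$ is a complete triple for a regular space $Y$, then $Y\times 2^Q$ is subcompact.
\end{theorem}

\begin{proof}
For a finite partial function $\varepsilon$ from $Q$ to $2$ let $[\varepsilon]=\{x\in 2^Q:\varepsilon\subset x\}$. Call $\tup{p,\varepsilon}$ \emph{correct} if $p\in\dom\varepsilon$, and $q\le p$ for every $q\in\dom\varepsilon$ with $B(p)\subset B(q)$. Put
\[
\mc W=\{B(p)\times[\varepsilon]:\tup{p,\varepsilon}\text{ is correct}\}.
\]
Let $\tup{y,x}\in U\times[\delta]$, where $U$ is open. By (t1) and (t2) there is $p\in Q_y$ that is above all elements of $Q_y\cap\dom\delta$ and satisfies $B(p)\subset U$. Let $\varepsilon=x\rest(\dom\delta\cup\{p\})$. Since $B(p)\subset B(q)$ implies $q\in Q_y$, the pair $\tup{p,\varepsilon}$ is correct. Also $\tup{y,x}\in B(p)\times[\varepsilon]\subset U\times[\delta]$. So $\mc W$ is a base.

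Assume that $\tup{p,\varepsilon}$ and $\tup{p',\varepsilon'}$ are correct and $B(p')\times[\varepsilon']\subset B(p)\times[\varepsilon]$. Then $B(p')\subset B(p)$ and $\varepsilon\subset\varepsilon'$. Hence $p\in\dom\varepsilon'$, and therefore $p\le p'$. Thus, if $\{B(p_i)\times[\varepsilon_i]:i\in J\}$ is a filter base given by correct pairs, then $\{p_i:i\in J\}$ is directed and $\bigcup_{i\in J}\varepsilon_i$ is a function. By (t3) the filter base has non-empty intersection.
\end{proof}

In Section \ref{sc:images} we combine this with our main construction and get the following characterization.

\begin{theorem}\label{tm:char}
For a regular space $Y$ the following are equivalent.
\begin{enumerate}[(i)]
\item $Y$ is domain representable.
\item $Y$ is a closed $G_\delta$ subspace, and at the same time a retract, of a subcompact space.
\item $Y$ is a $G_\delta$ subspace of a subcompact space.
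\item $Y$ is a retract of a subcompact space.
\item $Y\times2^\kappa$ is subcompact for some cardinal $\kappa$.
\item $Y$ is a perfect image of a subcompact space.
\end{enumerate}
\end{theorem}

Applying Theorem \ref{tm:product} to the space of Theorem \ref{tm:example} below gives one more counterexample.

\begin{corollary}\label{cor:factor}
There is a first countable, 0-dimensional, non-subcompact space $Y$ such that $Y\times2^{\cont}$ is subcompact. So subcompactness does not pass to factors of products, and it is not preserved by open perfect maps.
\end{corollary}

Table \ref{tb} shows which operations preserve the two properties.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
 & subcompact & domain representable\\
\hline
open subspaces & yes \cite{dG} & yes \cite{BL06}\\
$G_\delta$ subspaces & no, Theorem \ref{tm:first} & yes \cite{BL06}\\
co-countable subspaces & no, Theorem \ref{tm:countable} & yes \cite{BL06}\\
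retracts & no, Theorem \ref{tm:first} & yes \cite{OV}\\
factors & no, Corollary \ref{cor:factor} & yes \cite{OV}\\
perfect images & no, Corollary \ref{cor:factor} & yes, Lemma \ref{lm:perfect}\\
dense $G_\delta$ subspaces & ? & yes \cite{BL06}\\
\hline
\end{tabular}
\medskip
\caption{Preservation of completeness properties}\label{tb}
\end{table}

Our method resembles a construction of first countable pseudocompact spaces by Juh\'asz, Soukup and Szentmikl\'ossy \cite[Definition 3.4 and Key Lemma 3.5]{JSS}. They treat a space together with an indexed base, attach a new open part to it, and prolong each basic set by an explicit rule. Disjoint basic sets stay disjoint, while an inclusion between basic sets is guaranteed to survive only under a side condition. In \cite{JSS} this possible loss of inclusions is a side effect. In Key Lemma \ref{lm:key} it is the purpose of the extension: we attach points so that exactly the prescribed inclusions survive.

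Some ingredients are borrowed. The space of Section \ref{sc:example} adapts Debs's idea \cite{De} of hiding a forbidden real in a countable set. The tree on which it is built is a variant of the poset of Baumgartner, Harrington and Kleinberg \cite{BHK}. Theorems \ref{tm:product} and \ref{tm:small} use the fact that a basic set of a Cantor cube has only finitely many basic supersets; Dorais and Mummert \cite{DM} used bases with this property to obtain stationary strategies.

\subsection*{Notions and notations}

All spaces are regular and $T_1$. Filter bases are non-empty and consist of non-empty sets. Directed sets are non-empty and upward directed. We write $\Fn(Q,2)$ for the set of finite partial functions from $Q$ to $2$, and $[s]=\{r\in\omega^\omega:s\subset r\}$ for $s\in\omega^{<\omega}$.

Two simple facts will be used repeatedly. First, in a directed set without a largest element, any two elements have a strict common upper bound. Second, by regularity, (t1) and (t2), every complete triple has the following property:
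\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if $U$ is an open set containing $y$ and $F\subset Q_y$ is finite, then some $p\in Q_y$ is above all elements of $F$ and satisfies $\overline{B(p)}\subset U$.}
\end{equation}

\begin{definition}
A \emph{tactic} on a space $Y$ is a function $\sigma$ that assigns to each open set $U$ and each $y\in U$ an open set $\sigma(y,U)$ with $y\in\sigma(y,U)\subset U$. It is \emph{winning} if $\bigcap_{n<\omega}U_n\ne\emptyset$ whenever $U_n$ is open, $y_n\in U_n$ and $U_{n+1}\subset\sigma(y_n,U_n)$ for all $n<\omega$.
\end{definition}

In other words, a tactic is a stationary strategy in the strong Choquet game. It is well known that \emph{a subcompact space has a winning tactic}. Indeed, take $\sigma(y,U)$ from a subcompact base so that its closure lies in $U$. Then the sets $\sigma(y_n,U_n)$ form a regular filter base.

\section{Domain representable spaces as closed $G_\delta$ sets}\label{sc:key}

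Here we remove the unwanted inclusions by adding isolated points. Unlike multiplication by a Cantor cube, this makes the original space a $G_\delta$ set, and it can preserve first countability.

\begin{klemma}\label{lm:key}
Let $\tup{Q,\le,B}$ be a complete triple for $Y$. Then there is a subcompact space $X=Y\cup(Q\times\omega)$ such that
\begin{enumerate}[(1)]
\item $Y$ is a closed, nowhere dense $G_\delta$ subspace and a retract of $X$,
\item if every $B(p)$ is clopen in $Y$, then $X$ is 0-dimensional,
\item if every $Q_y$ is countable, then $X$ has a point-countable base.
\end{enumerate}
\end{klemma}

\begin{proof}[Proof of Key Lemma \ref{lm:key}]
We may assume that $I=Q\times\omega$ is disjoint from $Y$. For $\tup{p,n}\in I$ put
\[
W(p,n)=B(p)\cup\{\tup{q,m}\in I:p\le q\text{ and }n\le m\},
\]
and let
\[
\mc W=\{W(p,n):\tup{p,n}\in I\}\cup\{\{a\}:a\in I\}.
\]

\begin{claim}\label{cl:incl}
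For all $\tup{p,n},\tup{q,m}\in I$,
\begin{enumerate}[(a)]
\item $W(q,m)\subset W(p,n)$ iff $p\le q$ and $n\le m$,
\item if $B(p)\cap B(q)=\emptyset$, then $W(p,n)\cap W(q,m)=\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
In (a), the ``if'' part follows from (t1), and the ``only if'' part holds because $\tup{q,m}\in W(q,m)$. As for (b), if $\tup{q',m'}\in I$ were in both sets, then we would have $\emptyset\ne B(q')\subset B(p)\cap B(q)$.
\end{proof}

\begin{claim}\label{cl:top}
$\mc W$ is a base of a regular $T_1$ topology on $X$ that induces the original topology on $Y$. Moreover, (2) holds.
\end{claim}

\begin{proof}
Let $y\in Y\cap W(p,n)\cap W(p',n')$. Pick $q\in Q_y$ above $p$ and $p'$, and let $m=\max(n,n')$. By Claim \ref{cl:incl}(a), $y\in W(q,m)\subset W(p,n)\cap W(p',n')$. The points of $I$ have their singletons in $\mc W$, so $\mc W$ is a base of a topology on $X$. Since $W(p,n)\cap Y=B(p)$, the topology of $Y$ is unchanged.

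As $I$ is open, $Y$ is closed, and so are the singletons of its points. A point $\tup{q,m}\in I$ belongs to no set of the form $W(p,m+1)$, and these sets cover $Y$. Hence $\{\tup{q,m}\}$ is clopen. So $X$ is $T_1$, and it is regular at the points of $I$.

If $y\in Y\setminus\overline{B(q)}$, then $B(p)\cap B(q)=\emptyset$ for some $p\in Q_y$. Thus Claim \ref{cl:incl}(b) gives
\begin{equation}\label{eq:closure}
\overline{W(q,n)}\subset W(q,n)\cup\overline{B(q)}.
\end{equation}
This proves (2). Finally, let $y\in Y\cap W(p,n)$. By \eqref{eq:star} there is $q\in Q_y$ with $p\le q$ and $\overline{B(q)}\subset B(p)$. Then $y\in W(q,n)$, and $\overline{W(q,n)}\subset W(p,n)$ by \eqref{eq:closure}.
\end{proof}

\begin{claim}
(1) and (3) hold.
\end{claim}

\begin{proof}
Every member of $\mc W$ meets $I$, so the closed set $Y$ is nowhere dense. The sets $Y\cup\{\tup{q,m}\in I:m\ge n\}$ are open, and their intersection is $Y$.

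Let $\rho:X\to Y$ be the identity on $Y$, and choose $\rho(q,m)\in B(q)$ for each $\tup{q,m}\in I$. By (t1) we have $\rho[W(p,n)]\subset B(p)$. Hence $\rho$ is continuous at the points of $Y$, and so it is a retraction. The same inclusion shows that $x\in W(p,n)$ implies $p\in Q_{\rho(x)}$, which yields (3).
\end{proof}

\begin{claim}
Every filter base $\mc F\subset\mc W$ has non-empty intersection.
\end{claim}

\begin{proof}
If $\{a\}\in\mc F$ for some $a\in I$, then $a\in\bigcap\mc F$. Otherwise, by Claim \ref{cl:incl}(a), the set
\[
D=\{p\in Q:W(p,n)\in\mc F\text{ for some }n<\omega\}
\]
is directed, and $\bigcap\mc F\supset\bigcap_{p\in D}B(p)\ne\emptyset$ by (t3).
\end{proof}

So $\mc W$ is a subcompact base, and the proof is complete.
\end{proof}

\section{A first countable, domain representable, non-subcompact space}\label{sc:example}

The Key Lemma turns every regular domain representable space that is not subcompact into a counterexample to de Groot's question. For Theorems \ref{tm:first} and \ref{tm:countable} we need such a space with a rather special triple.

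\begin{theorem}\label{tm:example}
There is a 0-dimensional space $Y$ of cardinality $\cont$ such that
\begin{enumerate}[(a)]
\item $Y$ has a complete triple $\tup{Q,\le,B}$ in which $|Q|=\cont$, every $B(p)$ is clopen, and every $Q_y$ is countable,
\item $Y$ has no winning tactic, and so it is not subcompact.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:first} from Theorem \ref{tm:example}]
Apply Key Lemma \ref{lm:key} to the triple in (a). The resulting subcompact space is 0-dimensional, has cardinality $\cont$, and has a point-countable base. It contains $Y$ as a closed $G_\delta$ subspace and as a retract, and $Y$ is not subcompact by (b).
\end{proof}

The space $Y$ will be a subspace of $T\times\omega^\omega$ for a certain tree $T$, which we describe first.

\begin{definition}
Fix a set $S\subset\omega_1$ of non-zero limit ordinals such that both $S$ and $\omega_1\setminus S$ are stationary. Let $L=\omega\times\omega^\omega\times\omega_1$. If $t$ is a transfinite sequence of elements of $L$, then $\lh(t)$ is its length, and for $\xi<\lh(t)$ we write
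\[
t(\xi)=\tup{j_t(\xi),r_t(\xi),\gamma_t(\xi)}.
\]
Put $R(t)=\{r_t(\xi):\xi<\lh(t)\}$. We call $t$ \emph{terminal} if $\lh(t)\in S$ and $\gamma_t(\xi)<\lh(t)$ for all $\xi<\lh(t)$. Let
\begin{align*}
T&=\{t\in L^{<\omega_1}:\text{no proper initial segment of $t$ is terminal}\},\\
P&=\{t\in T:t\text{ is not terminal}\}.
\end{align*}
\end{definition}

Both sets are ordered by extension. Note that $\emptyset\in P$, and that $t^\frown a\in P$ for all $t\in P$ and $a\in L$. Also, $|T|=\cont$, and $R(t)$ is countable for $t\in T$. A set $D\subset P$ is \emph{dense} if each element of $P$ has an extension in $D$. It is \emph{upward closed} if it contains all extensions in $P$ of its elements.

\begin{lemma}\label{lm:tree}
(1) The union of a chain in $T$ belongs to $T$.

(2) If $D_n\subset P$ is dense and upward closed for each $n<\omega$, then $\bigcap_{n<\omega}D_n\ne\emptyset$.
\end{lemma}

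\begin{proof}
(1) Let $t$ be the union. Then $\lh(t)\le\omega_1$. Each proper initial segment of $t$ is a proper initial segment of a member of the chain, so it is not terminal. If $\lh(t)=\omega_1$, then the ordinals closed under $\gamma_t$ form a club. This club contains some $\delta\in S$, and then $t\rest\delta$ is terminal, a contradiction. So $t\in T$.

(2) Let $\theta$ be a large regular cardinal. Take a countable $M\prec H(\theta)$ that contains $P$ and $\tup{D_n:n<\omega}$, such that $\delta=M\cap\omega_1\notin S$. Write $\delta=\{\delta_n:n<\omega\}$, and fix $z\in\omega^\omega\cap M$. Put $t_0=\emptyset$, and choose $t_{n+1}\in D_n\cap M$ extending $t_n{}^\frown\tup{0,z,\delta_n}$.

By (1), $t=\bigcup_{n<\omega}t_n\in T$, and clearly $\lh(t)\le\delta$. If $\lh(t)=\delta$, then $\lh(t)\notin S$. If $\lh(t)<\delta$, then $\lh(t)$ is one of the $\delta_n$, and so it is a value of $\gamma_t$. In neither case is $t$ terminal. Hence $t\in P$, and so $t\in D_n$ for all $n$.
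\end{proof}

For $u\in T$ and $k<\omega$ let
\[
V(u,k)=\{u\}\cup\{t\in T:u\subsetneq t\text{ and }j_t(\lh(u))\ge k\}.
\]

\begin{lemma}\label{lm:T}
There is a 0-dimensional $T_2$ topology on $T$ in which $\{V(u,k):k<\omega\}$ is a clopen neighborhood base at $u$, for each $u\in T$.
\end{lemma}

\begin{proof}
It is immediate from the definition that
\begin{equation}\label{eq:V}
t\in V(u,k)\text{ and }l\ge k\quad\text{imply}\quad V(t,l)\subset V(u,k).
\end{equation}
So these families are open neighborhood bases of a topology. This topology is $T_1$, since $\bigcap_{k<\omega}V(u,k)=\{u\}$.

To see that $V(u,k)$ is closed, let $t\notin V(u,k)$. If $t\subsetneq u$, then $V(t,l)$ misses $V(u,k)$ for $l>j_u(\lh(t))$. Otherwise either $t$ is incomparable with $u$, or $u\subsetneq t$ and $j_t(\lh(u))<k$. In both of these cases $V(t,0)$ misses $V(u,k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:example}]
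Consider the subspace
\[
Y=\{\tup{t,r}\in T\times\omega^\omega:r\notin R(t)\}
\]
of $T\times\omega^\omega$. It is 0-dimensional and has cardinality $\cont$. For $u\in T$ and $s\in\omega^{<\omega}$ put
\[
U(u,s)=Y\cap\big(V(u,|s|)\times[s]\big).
\]
This set is clopen, and it is non-empty because $R(u)$ is countable. The sets $U(t,r\rest l)$, $l<\omega$, form a decreasing neighborhood base at $\tup{t,r}\in Y$. By \eqref{eq:V},
\begin{equation}\label{eq:U}
u'\in V(u,|s|)\text{ and }s\subset s'\quad\text{imply}\quad U(u',s')\subset U(u,s).
\end{equation}

\smallskip
\noindent\textbf{Proof of (a).}
For each $v\in T$ fix finite sets $R_0(v)\subset R_1(v)\subset\cdots$ with union $R(v)$. Let $Q$ consist of all $p=\tup{u_p,s_p,E_p,n_p}$ such that
\begin{enumerate}[(q1)]
\item $u_p\in T$, $s_p\in\omega^{<\omega}$ and $n_p<\omega$,
\item $E_p$ is a finite set of initial segments of $u_p$, and $u_p\in E_p$,
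\item $[s_p]\cap R_{n_p}(v)=\emptyset$ for each $v\in E_p$.
\end{enumerate}
Put $B(p)=U(u_p,s_p)$, and let $p<q$ iff
\[
u_q\in V(u_p,|s_p|),\qquad s_p\subsetneq s_q,\qquad E_p\subset E_q,\qquad n_p<n_q.
\]
By \eqref{eq:V} this is a strict partial order, and by \eqref{eq:U} condition (t1) holds. Clearly $|Q|=\cont$.

\begin{claim}
Every $Q_y$ is countable, and (t2) holds.
\end{claim}

\begin{proof}
Let $y=\tup{t,r}$. If $p\in Q_y$, then $u_p$ and all members of $E_p$ are initial segments of $t$. There are only countably many of these, so $Q_y$ is countable.

Let $F\subset Q_y$ be finite, possibly empty. Put $E=\{t\}\cup\bigcup_{p\in F}E_p$, and choose $n<\omega$ larger than $n_p$ for all $p\in F$. The set $\bigcup_{v\in E}R_n(v)$ is a finite subset of $R(t)$, so it does not contain $r$. Hence, for all large enough $l$, the quadruple $q=\tup{t,r\rest l,E,n}$ belongs to $Q_y$ and is above every $p\in F$. Since $B(q)=U(t,r\rest l)$, this proves both parts of (t2).
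\end{proof}

\begin{claim}
(t3) holds.
\end{claim}

\begin{proof}
Let $D\subset Q$ be directed. If $D$ has a largest element, we are done by (t1). So assume that it has none. Then $r=\bigcup_{p\in D}s_p\in\omega^\omega$, and $t=\bigcup_{p\in D}u_p\in T$ by Lemma \ref{lm:tree}(1).

Let $p\in D$. If $u_p\ne t$, then there is $q\in D$ with $p<q$ and $u_p\subsetneq u_q$. Since $u_q\in V(u_p,|s_p|)$ and $u_q\subset t$, we get $t\in V(u_p,|s_p|)$. If $u_p=t$, this holds trivially. Thus $\tup{t,r}\in V(u_p,|s_p|)\times[s_p]$ for all $p\in D$.

It remains to show that $\tup{t,r}\in Y$. Suppose that $r\in R(t)$. Then $r\in R_m(u_p)$ for some $p\in D$ and $m<\omega$. Choose $q\in D$ with $p<q$ and $n_q\ge m$. Then $u_p\in E_q$ and $r\in[s_q]\cap R_{n_q}(u_p)$, contrary to (q3).
\end{proof}

\smallskip
\noindent\textbf{Proof of (b).}
Let $\sigma$ be a tactic on $Y$. For $u\in P$ and $s\in\omega^{<\omega}$ choose $r\in[s]\setminus R(u)$, and put $y(u,s)=\tup{u,r}\in U(u,s)$. Then choose a finite initial segment $\tau(u,s)$ of $r$ such that
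\begin{equation}\label{eq:tau}
s\subsetneq\tau(u,s)\quad\text{and}\quad U(u,\tau(u,s))\subset\sigma\big(y(u,s),U(u,s)\big).
\end{equation}

\begin{claim}\label{cl:stable}
There is $u^*\in P$ such that for each $s\in\omega^{<\omega}$, every extension of $u^*$ in $P$ has an extension $u\in P$ with $\tau(u,s)=\tau(u^*,s)$.
\end{claim}

\begin{proof}
For $s,s'\in\omega^{<\omega}$ let $A(s,s')=\{u\in P:\tau(u,s)=s'\}$. Let $D(s,s')$ be the set of those $v\in P$ that satisfy one of the following:
\begin{enumerate}[(i)]
\item no $u\supset v$ belongs to $A(s,s')$,
\item every extension of $v$ in $P$ has an extension in $A(s,s')$.
\end{enumerate}
This set is upward closed. It is dense, because if $v$ fails (ii), then some extension of $v$ in $P$ satisfies (i). By Lemma \ref{lm:tree}(2) some $u^*$ lies in all the sets $D(s,s')$. If $s'=\tau(u^*,s)$, then $u^*\in A(s,s')$. So (i) fails for $u^*$, and hence (ii) holds.
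\end{proof}

Put $s_0=\emptyset$ and $s_{n+1}=\tau(u^*,s_n)$, and let $r^*=\bigcup_{n<\omega}s_n\in\omega^\omega$. We now climb up in $T$ so that $\sigma$ keeps steering towards $r^*$, although $r^*$ is forbidden from the first step on. Let $u_0=u^*$. Using Claim \ref{cl:stable}, choose $u_{n+1}\in P$ such that
\[
u_n{}^\frown\tup{|s_{n+1}|,r^*,0}\subset u_{n+1}\quad\text{and}\quad\tau(u_{n+1},s_{n+1})=s_{n+2}.
\]
Write $U_n=U(u_n,s_n)$ and $y_n=y(u_n,s_n)$. For each $n$ we have $u_{n+1}\in V(u_n,|s_{n+1}|)$ and $\tau(u_n,s_n)=s_{n+1}$. So \eqref{eq:U} and \eqref{eq:tau} give
\[
U_{n+1}\subset U(u_n,s_{n+1})\subset\sigma(y_n,U_n).
\]
If $\tup{t,r}\in\bigcap_{n<\omega}U_n$, then $r=r^*$ and $u_1\subset t$. Hence $r\in R(u_1)\subset R(t)$, which contradicts $\tup{t,r}\in Y$. Thus $\bigcap_{n<\omega}U_n=\emptyset$, and $\sigma$ is not winning.
\end{proof}

\section{A subcompact space with a non-subcompact co-countable subspace}\label{sc:countable}

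In Key Lemma \ref{lm:key} each $p\in Q$ received isolated points of its own. If we give up first countability, then countably many isolated points can serve $\cont$ many basic sets.

\begin{theorem}\label{tm:small}
Assume that $Y$ has a complete triple $\tup{Q,\le,B}$ such that $|Q|\le\cont$ and every $B(p)$ is clopen. Then there is a 0-dimensional subcompact space $X$ with a countable dense set $A$ of isolated points such that $X\setminus A$ is homeomorphic to $Y$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tm:countable} from Theorem \ref{tm:small}]
Take $Y$ and its triple from Theorem \ref{tm:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:small}]
Define $e:Y\to2^Q$ by $e(y)(q)=1$ iff $y\in B(q)$. As the sets $B(q)$ form a clopen base, $e$ is an embedding. By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{En}, $2^Q$ is separable. So there is a sequence $\tup{d_n:n<\omega}$ such that each non-empty open subset of $2^Q$ contains $d_n$ for infinitely many $n$. Put
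\[
A=\{\tup{d_n,n}:n<\omega\}\quad\text{and}\quad X=A\cup(e[Y]\times\{\omega\})\subset2^Q\times(\omega+1).
\]
Then $X$ is 0-dimensional, $A$ is a dense set of isolated points, and $X\setminus A$ is a copy of $Y$.

For $\varepsilon\in\Fn(Q,2)$ and $k<\omega$ let
\[
W(\varepsilon,k)=\{\tup{x,n}\in X:\varepsilon\subset x\text{ and }k\le n\le\omega\}.
\]
We say that $p\in\dom\varepsilon$ \emph{leads} $\varepsilon$ if $\varepsilon(p)=1$, and for each $q\in\dom\varepsilon$
\begin{enumerate}[(a)]
\item $\varepsilon(q)=1$ implies $q\le p$,
\item $\varepsilon(q)=0$ implies $B(q)\cap B(p)=\emptyset$.
\end{enumerate}
In this case $\varepsilon\subset e(y)$ for all $y\in B(p)$. Let $\mc W$ consist of the singletons of the points of $A$, and of the sets $W(\varepsilon,k)$ for which some $p$ leads $\varepsilon$.

\begin{claim}
$\mc W$ is a base of $X$.
\end{claim}

\begin{proof}
Let $y\in Y$ and $k<\omega$, and let $\delta\subset e(y)$ be finite. The closed set $C=\bigcup\{B(q):\delta(q)=0\}$ does not contain $y$. By \eqref{eq:star} there is $p\in Q_y$ that is above all $q$ with $\delta(q)=1$ and satisfies $B(p)\cap C=\emptyset$. Then $\varepsilon=\delta\cup\{\tup{p,1}\}\subset e(y)$, and $p$ leads $\varepsilon$. Moreover, $\tup{e(y),\omega}\in W(\varepsilon,k)\subset W(\delta,k)$.
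\end{proof}

\begin{claim}\label{cl:lead}
If $p$ leads $\varepsilon$, $p'$ leads $\varepsilon'$, and $W(\varepsilon',k')\subset W(\varepsilon,k)$, then $p\le p'$.
\end{claim}

\begin{proof}
Suppose that $\varepsilon\not\subset\varepsilon'$. Then $[\varepsilon']\setminus[\varepsilon]$ is a non-empty open set, so it contains $d_n$ for some $n\ge k'$. But then $\tup{d_n,n}\in W(\varepsilon',k')\setminus W(\varepsilon,k)$. Hence $\varepsilon\subset\varepsilon'$. Thus $\varepsilon'(p)=1$, and $p\le p'$ by (a).
\end{proof}

Now let $\mc F\subset\mc W$ be a filter base. If it contains a singleton, then $\bigcap\mc F\ne\emptyset$. Otherwise $\mc F=\{W(\varepsilon_i,k_i):i\in J\}$, where $p_i$ leads $\varepsilon_i$. By Claim \ref{cl:lead} the set $\{p_i:i\in J\}$ is directed, so there is $y\in\bigcap_{i\in J}B(p_i)$. Then $\varepsilon_i\subset e(y)$ for all $i\in J$, that is, $\tup{e(y),\omega}\in\bigcap\mc F$.
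\end{proof}

\section{Subspaces and images of subcompact spaces}\label{sc:images}

To finish the proof of Theorem \ref{tm:char} we need two lemmas. The first one is known.

\begin{lemma}\label{lm:sub}
Every subcompact space has a complete triple.
\end{lemma}

\begin{lemma}\label{lm:perfect}
If $X$ has a complete triple and $f:X\to Y$ is a perfect surjection, then $Y$ has a complete triple.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tm:char} from Lemmas \ref{lm:sub} and \ref{lm:perfect}]
Key Lemma \ref{lm:key} gives (i)$\Rightarrow$(ii), and (ii) trivially implies (iii) and (iv). By Lemma \ref{lm:sub} and the results of \cite{BL06} and \cite{OV} stated in the Introduction, each of (iii) and (iv) implies (i). Theorem \ref{tm:product} gives (i)$\Rightarrow$(v). The projection of $Y\times2^\kappa$ onto $Y$ is perfect, so (v) implies (vi). Finally, (vi)$\Rightarrow$(i) follows from the two lemmas.
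\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:sub}]
Let $Q$ be a subcompact base and let $B$ be the identity. Put $U\le V$ iff $U=V$ or $\overline V\subset U$. Then (t1) is clear, and (t2) follows from regularity. A directed subset of $Q$ either has a largest element or is a regular filter base, so (t3) holds.
\end{proof}

For Lemma \ref{lm:perfect} we use M.~E.~Rudin's lemma \cite[Lemma III-3.3]{GHK}, which says the following. \emph{Let $\mc E$ be a non-empty family of non-empty finite subsets of a poset. Assume that for any $F_0,F_1\in\mc E$ there is $F\in\mc E$ such that each element of $F$ is above some element of $F_0$ and above some element of $F_1$. Then some directed subset of the poset meets every member of $\mc E$.}

\begin{proof}[Proof of Lemma \ref{lm:perfect}]
Let $\tup{Q,\le,B}$ be a complete triple for $X$. Let $Q'$ consist of all $\tup{V,F,n}$ such that $V\subset Y$ is non-empty and open, $F\subset Q$ is finite, $n<\omega$, and
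\[
f^{-1}[V]\subset\bigcup_{p\in F}B(p).
\]
As $f$ is onto, $F\ne\emptyset$. Put $B'(V,F,n)=V$. Let $\tup{V,F,n}<\tup{V',F',n'}$ iff $n<n'$, and every $q\in F'$ is above some element of $F$ and satisfies $f[B(q)]\subset V$. This is a strict partial order by (t1) for $Q$. The relation implies $V'\subset V$, because $f$ is onto. So (t1) holds for $Q'$.

To check (t2), take $y\in Y$, finitely many $\tup{V_i,F_i,n_i}\in Q'_y$, and an open set $O$ that contains $y$ and lies in every $V_i$. For $x\in f^{-1}(y)$ pick $p_i\in F_i\cap Q_x$ for each $i$. By \eqref{eq:star} there is $q_x\in Q_x$ above these $p_i$ with $f[B(q_x)]\subset O$. As $f^{-1}(y)$ is compact, it is covered by $\bigcup_{q\in F}B(q)$ for a finite set $F$ of such elements $q_x$. As $f$ is closed, this union contains $f^{-1}[V]$ for some open set $V$ with $y\in V\subset O$. If $n$ is larger than every $n_i$, then $\tup{V,F,n}\in Q'_y$ is above all the given triples.

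To check (t3), let $D\subset Q'$ be directed. We may assume that it has no largest element. Rudin's lemma applies to the family of second coordinates of the elements of $D$. Let $E\subset Q$ be a directed set meeting all of them, and pick $x\in\bigcap_{q\in E}B(q)$. Given $\tup{V,F,n}\in D$, choose a strictly larger $\tup{V',F',n'}\in D$ and some $q\in E\cap F'$. Then $f(x)\in f[B(q)]\subset V$. So $f(x)$ belongs to $B'(a)$ for all $a\in D$.
\end{proof}

\section{Problems}

The non-subcompact subspaces in Theorems \ref{tm:first} and \ref{tm:countable} are nowhere dense. The next observation shows that the space of Theorem \ref{tm:example} is not a dense $G_\delta$ subspace of any subcompact space.

\begin{proposition}
If $Y$ is a dense $G_\delta$ subspace of a subcompact space $X$, then $Y$ has a winning tactic.
\end{proposition}

\begin{proof}
Write $Y=\bigcap_{k<\omega}G_k$, where the sets $G_k$ are open and decreasing. All closures are taken in $X$. For $U$ open in $Y$ let $\widetilde U$ be the largest open subset of $X$ whose trace on $Y$ is $U$. Since $Y$ is dense, $\widetilde U\subset\overline U$. Let $k(U)$ be the least $k$ with $\widetilde U\not\subset G_k$, and let $k(U)=0$ if $\widetilde U\subset Y$.

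Fix a subcompact base of $X$. Given $y\in U$, choose a member $W$ of this base and an open set $O$ such that
\[
y\in O\subset\overline O\subset W\subset\overline W\subset\widetilde U\cap G_{k(U)},
\]
and put $\sigma(y,U)=O\cap Y$.

Assume that $U_{n+1}\subset\sigma(y_n,U_n)$ for all $n$, and let $W_n$ and $O_n$ be the sets chosen for $y_n$ and $U_n$. Then $\overline{W_{n+1}}\subset\widetilde U_{n+1}\subset\overline{O_n}\subset W_n$, so there is $x\in\bigcap_{n<\omega}W_n$. Either $\widetilde U_n\subset Y$ for some $n$, or the numbers $k(U_n)$ strictly increase. In both cases $x\in Y$, and so $x\in\widetilde U_n\cap Y=U_n$ for all $n$.
\end{proof}

So a dense counterexample would require a different obstruction to subcompactness.

\begin{problem}
Is every dense $G_\delta$ subspace of a subcompact space subcompact?
\end{problem}

We could not combine Theorems \ref{tm:first} and \ref{tm:countable} in a single example.

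\begin{problem}
Is there a first countable subcompact space $X$ with a countable subset $A$ such that $X\setminus A$ is not subcompact?
\end{problem}

The space constructed in Key Lemma \ref{lm:key} has the infinite clopen discrete subspace $Q\times\{0\}$ whenever $Q$ is infinite, so it is not pseudocompact.

\begin{problem}
Is there a first countable, pseudocompact, subcompact space with a $G_\delta$ subspace that is not subcompact?
\end{problem}

Our last question asks whether one more item can be added to Theorem \ref{tm:char}.

\begin{problem}
Is every regular space that is an open continuous image of a subcompact space domain representable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BK} J.~B\k{a}k and A.~Kucharski, \emph{The Banach--Mazur game and the strong Choquet game in domain theory}, arXiv:1806.00785.

\bibitem{BHK} J.~E.~Baumgartner, L.~A.~Harrington and E.~M.~Kleinberg, \emph{Adding a closed unbounded set}, J. Symbolic Logic 41 (1976), 481--482.

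\bibitem{BL06} H.~Bennett and D.~Lutzer, \emph{Domain-representable spaces}, Fund. Math. 189 (2006), 255--268.

\bibitem{BL09} H.~Bennett and D.~Lutzer, \emph{Strong completeness properties in topology}, Questions Answers Gen. Topology 27 (2009), 107--124.

\bibitem{De} G.~Debs, \emph{Strat\'egies gagnantes dans certains jeux topologiques}, Fund. Math. 126 (1985), 93--105.

\bibitem{DM} F.~G.~Dorais and C.~Mummert, \emph{Stationary and convergent strategies in Choquet games}, Fund. Math. 209 (2010), 59--79.

\bibitem{En} R.~Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem{FTY} W.~Fleissner, V.~Tkachuk and L.~Yengulalp, \emph{Every scattered space is subcompact}, Topology Appl. 160 (2013), 1305--1312.

\bibitem{FY13} W.~Fleissner and L.~Yengulalp, \emph{When $C_p(X)$ is domain representable}, Fund. Math. 223 (2013), 65--81.

\bibitem{FY15} W.~Fleissner and L.~Yengulalp, \emph{From subcompact to domain representable}, Topology Appl. 195 (2015), 174--195.

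\bibitem{GHK} G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove and D.~S.~Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{dG} J.~de~Groot, \emph{Subcompactness and the Baire category theorem}, Indag. Math. 25 (1963), 761--767.

\bibitem{JSS} I.~Juh\'asz, L.~Soukup and Z.~Szentmikl\'ossy, \emph{Pseudocompact versus countably compact in first countable spaces}, arXiv preprint, January 2024.

\bibitem{vMT} J.~van~Mill and V.~V.~Tkachuk, \emph{Every $k$-separable \v Cech-complete space is subcompact}, RACSAM 109 (2015), 65--71.

\bibitem{OV} S.~\"Onal and \c C.~Vural, \emph{Domain representability of retracts}, Topology Appl. 194 (2015), 1--3.

\end{thebibliography}

\end{document}
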